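\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,a4wide}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label={\normalfont(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Strictly singular operators on subspaces and quotients]{Compositions of strictly singular operators on direct sums of higher-order Baernstein and Schreier spaces, their subspaces and their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a finite direct sum of convexified Baernstein and Schreier spaces of arbitrary countable orders, duals of such spaces, $\ell_p$-spaces and $c_0$. We prove that the algebra of strictly singular modulo compact operators is nilpotent, and determine its exact index, on:
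\begin{itemize}
\item the space $X$ itself;
\item every closed, infinite-dimensional subspace of $X$;
\item every infinite-dimensional quotient of $X$, provided that $X$ does not contain $\ell_1$.
\end{itemize}
In contrast, unless $X$ is isomorphic to $c_0$ or to $\ell_p$ for some $1<p<\infty$, some subspace of a quotient of $X$ carries a strictly singular operator with no compact power.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The strictly singular operators of Kato~\cite{K} on a Banach space $Y$ form an ideal $\mathscr{S}(Y)$ containing the ideal $\mathscr{K}(Y)$ of compact operators. One way to measure the gap between them is to ask for the least $n$ such that all compositions of $n$ strictly singular operators are compact. When it exists, this number is the \emph{index of nilpotency} of $\mathscr{S}(Y)/\mathscr{K}(Y)$.

Milman~\cite{M} proved that two operators suffice on $L_p[0,1]$ and $C[0,1]$. Androulakis, Dodos, Sirotkin and Troitsky~\cite{ADST} developed his method into an upper bound obtained by counting classes of weakly null sequences. Laustsen and Smith~\cite{LS} showed that the index is $2$ for the Baernstein spaces $B_p$ and the $p$-convexified Schreier spaces $S_p$. Causey and Pelczar-Barwacz~\cite{CPB} classified, up to subsequences, the block sequences in the Schreier space $X[\Sch_\xi]$ of any countable order and in its dual, and found the index for $X[\Sch_\xi]$. For direct sums, Laustsen and Wirzenius~\cite[Theorem~1.1]{LW} proved that the index for
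\begin{equation}\label{eq:LW}
\Bigl(\bigoplus_{p\in L}B_p\Bigr)\oplus\Bigl(\bigoplus_{q\in M}\ell_q\Bigr)\oplus\Bigl(\bigoplus_{r\in N}S_r\Bigr)
\end{equation}
is $|L|+|L\cup M|$ when $N=\emptyset$, and $|L|+|L\cup M|+|N|+1$ otherwise.

We extend the last result to all countable orders, all convexifications and their duals, and then to subspaces and quotients. For $\xi<\omega_1$ and $1\le p<q\le\infty$, let $B^\xi_{p,q}$ be the completion of $c_{00}$ in the norm
\begin{equation}\label{eq:norm}
\|x\|=\sup\Bigl\{\bigl\|(\|F_ix\|_p)_{i=1}^m\bigr\|_q : m\in\N,\ F_1<\dots<F_m,\ F_i\in\Sch_\xi\Bigr\}.
\end{equation}
Here $\Sch_\xi$ is the Schreier family of order $\xi$ (see Section~\ref{S:2}), and $Fx$ is the restriction of $x$ to $F$. Thus
\[ B^1_{1,q}=B_q\ \ (q<\infty),\qquad B^1_{p,\infty}=S_p,\qquad B^\xi_{1,\infty}=X[\Sch_\xi],\qquad B^0_{p,q}=\ell_q, \]
where, \emph{throughout the paper, $\ell_q$ is to be read as $c_0$ when $q=\infty$}. The spaces $B^\xi_{1,q}$ with $q<\infty$ are the higher-order Baernstein spaces studied by Causey~\cite{C1,C2}.

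Let $\FF$ be the family of all the spaces $B^\xi_{p,q}$ and their duals; it includes $\ell_1$. Put
\[ R(\xi)=\{\rho:\alpha+\rho=\xi\text{ for some ordinal }\alpha\}. \]
If $\xi=\omega^{\gamma_1}+\dots+\omega^{\gamma_m}$ with $\gamma_1\ge\dots\ge\gamma_m$, then $R(\xi)$ consists of $0$ and the $m$ tails $\omega^{\gamma_i}+\dots+\omega^{\gamma_m}$. Define the finite sets
\[ \Delta(B^\xi_{p,q})=\{B^\rho_{p,q}:\rho\in R(\xi)\},\qquad \Delta\bigl((B^\xi_{p,q})^*\bigr)=\{(B^\rho_{p,q})^*:\rho\in R(\xi)\}. \]
When counting members of $\FF$, we identify those of order $0$ with the corresponding spaces $\ell_r$, and make no other identifications.

\begin{theorem}\label{T:sum}
Let $X=X_1\oplus\dots\oplus X_m$, where $X_1,\dots,X_m\in\FF$, and put
\[ \Delta(X)=\Delta(X_1)\cup\dots\cup\Delta(X_m). \]
Then $\mathscr{S}(X)/\mathscr{K}(X)$ is nilpotent of index $|\Delta(X)|$.
\end{theorem}

This is the case $Y=X$ of our main result. For $E\in\FF$ and $M\subseteq\N$, let $E[M]$ be the closed span of the unit vectors $(e_n)_{n\in M}$ in $E$. For a Banach space $Y$, set
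\[ \Sigma(Y)=\{E\in\FF: Y\text{ contains a complemented copy of }E[M]\text{ for some infinite }M\subseteq\N\}. \]

\begin{theorem}\label{T:main}
Let $X$ be as in Theorem~\ref{T:sum}, and let $Y$ be an infinite-dimensional Banach space. Suppose either that $Y$ is a closed subspace of $X$, or that $Y$ is a quotient of $X$ and $\ell_1\notin\Delta(X)$. Then $\emptyset\ne\Sigma(Y)\subseteq\Sigma(X)=\Delta(X)$, and for $k=|\Sigma(Y)|-1$:
\begin{enumerate}
\item $T_{k+1}\cdots T_1$ is compact for all $T_1,\dots,T_{k+1}\in\mathscr{S}(Y)$;
\item there is a single operator $T\in\mathscr{S}(Y)$ such that $T^k$ is not compact.
\end{enumerate}
In particular, the index of nilpotency of $\mathscr{S}(Y)/\mathscr{K}(Y)$ equals $|\Sigma(Y)|$.
\end{theorem}

The hypothesis concerning $\ell_1$ is necessary, and one cannot pass to subspaces of quotients except in the classical cases.

\begin{theorem}\label{T:sharp}
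Let $X$ be as in Theorem~\ref{T:sum}.
\begin{enumerate}
\item If $\Delta(X)=\{\ell_r\}$ for some $1<r\le\infty$, then $\mathscr{S}(Y)=\mathscr{K}(Y)$ for every closed subspace $Y$ of a quotient of $X$.
\item In all other cases, some closed subspace $Y$ of a quotient of $X$ admits a strictly singular operator none of whose powers is compact. If $\ell_1\in\Delta(X)$, then $Y$ can be taken to be a quotient of $X$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Since $\Delta(B_p)=\{B_p,\ell_p\}$ and $\Delta(S_r)=\{S_r,c_0\}$, Theorem~\ref{T:sum} contains the formula of Laustsen and Wirzenius. Theorem~\ref{T:main} adds that their upper bound holds on every closed subspace of the space~\eqref{eq:LW}, and on every quotient of it when $1\notin M$.
\item If $\xi=\omega^{\gamma_1}n_1+\dots+\omega^{\gamma_l}n_l$ in Cantor normal form, then $B^\xi_{p,q}$ and its dual both have index $1+n_1+\dots+n_l$. In a direct sum, shared members of the sets $\Delta(X_i)$ count once. For example, the summands of $B^{\omega+2}_{1,2}\oplus B^3_{1,2}\oplus(B^\omega_{1,2})^*$ have indices $4$, $4$ and $2$, and the sum has index $6$.
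\item We use three earlier ideas. The classification of block sequences through the decompositions $\xi=\alpha+\rho$ comes from~\cite{CPB}, which treats $(p,q)=(1,\infty)$; we prove the general case in full. Ordering the spaces linearly by formal inclusions comes from~\cite{LW}. Following one sequence through a composition is the method of~\cite{M,ADST}.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{S:2}

\noindent
The scalars may be real or complex, and all ordinals are countable. For non-empty finite sets $F,G\subset\N$, we write $F<G$ if $\max F<\min G$. Sets $F_1<F_2<\cdots$ are \emph{successive}, and a \emph{block sequence} is a sequence of non-zero vectors in $c_{00}$ with successive supports.

The Schreier families of Alspach and Argyros~\cite{AA} all contain $\emptyset$, and their other members are defined recursively. Those of $\Sch_0$ are the singletons. Those of $\Sch_{\xi+1}$ are the unions of sets $F_1<\dots<F_m$ in $\Sch_\xi$ with $m\le\min F_1$. For a limit ordinal $\xi$, one fixes successor ordinals $1=\xi_1<\xi_2<\cdots$ with supremum $\xi$, and $F\in\Sch_\xi$ if $F\in\Sch_{\xi_j}$ for some $j\le\min F$. As in~\cite[Section~2]{CS}, these ordinals are chosen so that $F\cup G\in\Sch_{\xi_{j+1}}$ whenever $F,G\in\Sch_{\xi_j}$ and $\{1\}<F<G$. We use the following facts.
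\begin{enumerate}[label={\normalfont(S\arabic*)}]
\item $\Sch_\xi$ contains the singletons and is closed under taking subsets. It is \emph{spreading}: if $\{m_1<\dots<m_k\}\in\Sch_\xi$, $n_1<\dots<n_k$ and $m_i\le n_i$ for all $i$, then $\{n_1,\dots,n_k\}\in\Sch_\xi$. Moreover, $\Sch_1\subseteq\Sch_\xi$ for $\xi\ge1$.
\item For $\alpha\le\beta$, there is $d(\alpha,\beta)\in\N$ such that every $F\in\Sch_\alpha$ with $\min F\ge d(\alpha,\beta)$ belongs to $\Sch_\beta$.
\item If $F$ is a union of at most $\min F$ members of $\Sch_\alpha$, not necessarily successive, then $F\in\Sch_{\alpha+1}$.
\end{enumerate}
The first two are standard. The third is the equality of the Schreier families with their modified versions, proved independently in~\cite{CPB} and~\cite[Section~3]{CS}.

Let $\Sch_\alpha^{(k)}$ denote the family of unions of at most $k$ members of $\Sch_\alpha$. We need the following form of the familiar relation between $\Sch_{\alpha+\rho}$, $\Sch_\alpha$ and $\Sch_\rho$.

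\begin{lemma}\label{L:comb}
Let $\alpha$ and $\rho$ be ordinals.
\begin{enumerate}
\item If $\rho\ge1$ and $k\in\N$, there is a strictly increasing map $\varphi\colon\N\to\N$ such that $\bigcup_{n\in G}F_n\in\Sch_{\alpha+\rho}$ whenever $G\in\Sch_\rho$ and $(F_n)_{n\in G}$ are successive members of $\Sch^{(k)}_\alpha$ with $\min F_n\ge\varphi(n)$.
\item There is a strictly increasing map $\psi\colon\N\to\N$ such that every non-empty $F\in\Sch_{\alpha+\rho}$ is a union of sets $F_1<\dots<F_m$ in $\Sch_\alpha$ with $\{\psi(\min F_i):i\le m\}\in\Sch_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\rho$. In both parts, a map that works for $\rho$ also works for $\rho+1$, because $\varphi(n),\psi(n)\ge n$.

(i) For $\rho=1$, take $\varphi(n)=kn$ and apply (S3). For a limit $\rho$, let $\varphi_j$ work for $\rho_j$, and choose $\varphi$ with
\[ \varphi(n)\ge\max\{\varphi_j(n),d(\alpha+\rho_j,\alpha+\rho)\}\qquad(j\le n). \]
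If $G\in\Sch_{\rho_j}$ and $j\le\min G$, the union belongs to $\Sch_{\alpha+\rho_j}$, and hence to $\Sch_{\alpha+\rho}$ by (S2).

(ii) For $\rho=0$, take the identity. Let $\rho$ be a limit, and put $\xi=\alpha+\rho$. For each $j$, there are $\sigma_j<\rho$ and a strictly increasing $\psi_j$ such that every non-empty $F\in\Sch_{\xi_j}$ splits into successive sets $F_i\in\Sch_\alpha$ with $\{\psi_j(\min F_i)\}_i\in\Sch_{\sigma_j}$. Indeed, if $\xi_j\ge\alpha$, write $\xi_j=\alpha+\sigma_j$ and use the induction hypothesis. If $\xi_j<\alpha$, then $F$ splits into at most $d=d(\xi_j,\alpha)$ successive members of $\Sch_\alpha$, so we may take $\sigma_j=1$ and $\psi_j(n)=n+d$. By (S1) and (S2), it now suffices to choose $\psi$ with $\psi(n)\ge\max\{\psi_j(n),d(\sigma_j,\rho)\}$ for $j\le n$.
\end{proof}

When $p$ is understood, we write
\[ |x|_{\alpha,k}=\max\{\|Fx\|_p:F\in\Sch^{(k)}_\alpha\},\qquad |x|_\alpha=|x|_{\alpha,1}\qquad(x\in c_{00}). \]
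With $\|\cdot\|$ given by~\eqref{eq:norm}, we have
\begin{equation}\label{eq:basic}
\max\{\|x\|_q,|x|_\xi\}\le\|x\|\le\|x\|_p,\qquad |x|_\alpha\le d(\alpha,\beta)|x|_\beta\quad(\alpha\le\beta).
\end{equation}

For a space $E$ with a normalized $1$-unconditional basis, let $E'$ be the closed span of the coordinate functionals in $E^*$. Then $E'$ norms $E$, and $E''=E$. We shall see after Lemma~\ref{L:ss} that $(B^\xi_{p,q})'=(B^\xi_{p,q})^*$; until then, the duals in the definitions of $\FF$ and $\Delta$ mean the spaces $(B^\xi_{p,q})'$. Thus $\FF$ is closed under $E\mapsto E'$, and $(e_n)$ is a normalized $1$-unconditional basis for each of its members.

From now on, $X$ denotes a direct sum as in Theorem~\ref{T:sum}, with either the maximum norm or the sum norm. Then $X'=X_1'\oplus\dots\oplus X_m'$ is another such sum, and $\Delta(X')=\{E':E\in\Delta(X)\}$. Note that a bounded, coordinatewise null sequence in one of the spaces $X$, $X'$ tends to zero against every element of the other.

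A sequence $(x_n)$ is \emph{dominated} by $(y_n)$ if there is $C$ with $\|\sum a_nx_n\|\le C\|\sum a_ny_n\|$ for all $(a_n)\in c_{00}$. For $E\in\FF$, we call $(x_n)$ \emph{$E$-dominated} if it is dominated by some subsequence of the basis of $E$. This property is preserved by passing to subsequences, multiplying by bounded scalar sequences and adding absolutely summable sequences. By duality, a sequence $(f_n)_{n\in M}$ in $X'$ is dominated by $(e_n)_{n\in M}$ in $E'$ if and only if, for some $C$,
\begin{equation}\label{eq:dual}
\Bigl\|\sum_{n\in G}\ip{x}{f_n}e_n\Bigr\|_E\le C\|x\|
\end{equation}
for all finite $G\subset M$ and all finitely supported $x\in X$.

\begin{lemma}\label{L:relabel}
Let $N\subseteq\N$ be infinite, and let $(m_n)_{n\in N}$ be strictly increasing in $\N$. There is an infinite set $M\subseteq N$ such that $(e_{m_n})_{n\in M}$ and $(e_n)_{n\in M}$ are equivalent in every $E\in\FF$.
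\end{lemma}

\begin{proof}
Choose $M$ so that $\max\{l,m_l\}<\min\{n,m_n\}$ for $l<n$ in $M$. Let $G\subset M$ be finite and non-empty. If one of the sets $G$ and $\{m_n:n\in G\}$ lies in $\Sch_\xi$, then by (S1) so does the other, once its least element is removed. Treating the removed elements as singletons in~\eqref{eq:norm}, we see that each of the two sequences dominates the other in $B^\xi_{p,q}$ with constant $2$. The assertion for $(B^\xi_{p,q})'$ follows by duality.
\end{proof}

We next extend the order introduced in~\cite{LW} to $\FF$.

\begin{definition}
Put $\pi(\ell_p)=p$, and for $\xi\ge1$ put $\pi(B^\xi_{p,q})=p$ and $\pi((B^\xi_{p,q})')=p'$, the conjugate exponent. Declare $D\prec E$ if $\pi(D)<\pi(E)$. Spaces with the same value of $\pi$ are ordered as follows, where $\xi,\zeta\ge1$:
\begin{itemize}
\item first come the spaces $(B^\xi_{p,q})'$, then the space of order $0$, and then the spaces $B^\xi_{p,q}$;
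\item $B^\xi_{p,q}\prec B^\zeta_{p,r}$ if $\xi>\zeta$, or if $\xi=\zeta$ and $q<r$;
\item $(B^\zeta_{p,r})'\prec(B^\xi_{p,q})'$ if $B^\xi_{p,q}\prec B^\zeta_{p,r}$.
\end{itemize}
\end{definition}

This is a linear order with least element $\ell_1$, and it is reversed by $E\mapsto E'$.

\begin{lemma}\label{L:incl}
If $D\prec E$ in $\FF$, then the formal inclusion $e_n\mapsto e_n$ is a bounded operator $D\to E$.
\end{lemma}

\begin{proof}
The inclusions $\ell_p\to B^\xi_{p,q}\to B^\xi_{p,r}$ are contractive for $q\le r$. We claim that $B^\xi_{p,\infty}\to B^\zeta_{p,r}$ is bounded for $0\le\zeta<\xi$ and $r>p$. Given $x\in c_{00}$ and sets $F_1<\dots<F_m$ in $\Sch_\zeta$, let $a_1\ge\dots\ge a_m$ be the numbers $\|F_ix\|_p$ in decreasing order. Among the sets corresponding to $a_1,\dots,a_k$, the $\lceil k/2\rceil$ rightmost ones have their union in $\Sch_{\zeta+1}$. Hence
\[ a_k\le(2/k)^{1/p}|x|_{\zeta+1}\le(2/k)^{1/p}d(\zeta+1,\xi)|x|_\xi. \]
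Since $r>p$, the claim follows.

Compositions of these inclusions and their duals settle the case $\pi(D)=\pi(E)$. Taking $\zeta=0$, they also show that $D\to\ell_r$ is bounded for every $D\in\FF$ and $r>\pi(D)$. Dually, $\ell_r\to E$ is bounded for $r<\pi(E)$. This settles the case $\pi(D)<\pi(E)$.
\end{proof}

\section{Block sequences and complemented subspaces}

\noindent
The following notion lets us treat vectors and functionals at the same time.

\begin{definition}
Let $E\in\FF$. An \emph{$E$-system} in $X$ consists of coordinatewise null sequences $(x_n)$ in $X$ and $(f_n)$ in $X'$, called its first and second \emph{halves}, such that $(x_n)$ is $E$-dominated, $(f_n)$ is $E'$-dominated, and $\inf_n|\ip{x_n}{f_n}|>0$.
\end{definition}

A subsequence of an $E$-system is an $E$-system. Interchanging the halves gives an $E'$-system in $X'$.

In the next four results, $\xi$, $p$ and $q$ are fixed, $B^\rho$ stands for $B^\rho_{p,q}$, and $\|\cdot\|$ is the norm of $B^\xi$ or of its dual.

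\begin{lemma}\label{L:upper}
Let $\xi=\alpha+\rho$, and let $(x_n)$ be a bounded block sequence in $B^\xi$ such that $|x_n|_\beta\to0$ for every $\beta<\alpha$. Then $(x_n)$ has a $B^\rho$-dominated subsequence.
\end{lemma}

\begin{proof}
Assume that $\|x_n\|\le1$. For fixed $m$, the quantity
\[ \sup\{\|Fx_n\|_p:F\in\Sch_\alpha,\ \min F\le m\} \]
tends to $0$. Indeed, it is eventually $0$ if $\alpha=0$, at most $m|x_n|_\beta$ if $\alpha=\beta+1$, and at most $\max_{j\le m}|x_n|_{\alpha_j}$ if $\alpha$ is a limit. Passing to a subsequence, and writing $m_0=0$ and $m_n=\max\supp x_n$, we may therefore suppose that
\begin{equation}\label{eq:small}
\|Fx_n\|_p\le2^{-n}\qquad(F\in\Sch_\alpha,\ \min F\le m_{n-1}).
\end{equation}
Put $I_n=(m_{n-1},m_n]\cap\N$. For non-empty $F\in\Sch_\xi$, let
\[ N(F)=\{n:F\cap I_n\ne\emptyset\},\qquad G(F)=\{n:\|Fx_n\|_p>2^{-n}\}\subseteq N(F). \]
Decompose $F=\bigcup F_i$ as in Lemma~\ref{L:comb}(ii). If no $\min F_i$ lies in $I_n$, then at most one $F_i$ meets $I_n$, and its minimum is at most $m_{n-1}$; so $n\notin G(F)$ by~\eqref{eq:small}. Thus $I_n$ contains some $\min F_i$ for each $n\in G(F)$, and (S1) gives
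\begin{equation}\label{eq:G}
\{\psi(m_n):n\in G(F)\}\in\Sch_\rho.
\end{equation}

Let $x=\sum a_nx_n$ be a finite sum with $\|\sum a_ne_{\psi(m_n)}\|_{B^\rho}\le1$; in particular $\|(a_n)\|_q\le1$. Consider a finite family of successive members $F$ of $\Sch_\xi$. Over those with $|N(F)|=1$, the $\ell_q$-norm of the numbers $\|Fx\|_p$ is at most $\|(|a_n|\|x_n\|)_n\|_q\le1$. List the other sets in order, and divide them alternately into two classes. No $I_n$ meets two sets in the same class, since it would then contain a listed set lying between them. So the sets $N(F)$ are successive within each class. We have
\[ \|Fx\|_p\le\Bigl(\sum_{n\in G(F)}|a_n|^p\Bigr)^{1/p}+\sum_{n\in N(F)}2^{-n}, \]
and by~\eqref{eq:G} the $\ell_q$-norm of these numbers over either class is at most $2$. Hence $\|x\|\le5$.
\end{proof}

\begin{lemma}\label{L:lower}
\begin{enumerate}
\item Every bounded block sequence in $(B^\xi)'$ is $(B^0)'$-dominated.
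\item Let $\xi=\alpha+\rho$ with $\rho\ge1$, let $j,k\in\N$, and take $\varphi$ from Lemma~\ref{L:comb}(i). If $I_1<I_2<\cdots$ are finite sets with $\min I_n\ge\varphi(n)$ for $n\ge j$, then
\[ \Bigl\|\sum_{n\ge j}|I_nx|_{\alpha,k}\,e_n\Bigr\|_{B^\rho}\le\|x\|\qquad(x\in c_{00}). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For successive sets $I_n$, the definition of the norm gives $\|(\|I_nx\|)_n\|_q\le\|x\|$. Now use~\eqref{eq:dual}.

(ii) Choose non-empty $F_n\subseteq I_n$ in $\Sch_\alpha^{(k)}$ with $\|F_nx\|_p=|I_nx|_{\alpha,k}$. If $G_1<\dots<G_m$ belong to $\Sch_\rho$ and $\min G_1\ge j$, then the sets $\bigcup_{n\in G_i}F_n$ are successive members of $\Sch_\xi$. Using them in~\eqref{eq:norm} gives the inequality.
\end{proof}

\begin{proposition}\label{P:primal}
Let $(x_n)$ be a seminormalized block sequence in $B^\xi$. Let $\alpha$ be the least ordinal below $\xi$ for which $|x_n|_\alpha\not\to0$, with $\alpha=\xi$ if there is none, and write $\xi=\alpha+\rho$. After passing to a subsequence, there are functionals $f_n$ with $\supp f_n\subseteq\supp x_n$ such that $(x_n,f_n)$ is a $B^\rho$-system.
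\end{proposition}

\begin{proof}
If $\alpha=\xi$, take norm-one functionals $f_n$ that norm $x_n$ and are supported in $\supp x_n$. They are $(B^0)'$-dominated by Lemma~\ref{L:lower}(i).

If $\alpha<\xi$, take $\varphi$ from Lemma~\ref{L:comb}(i) for $k=1$. Pass to a subsequence such that $\inf_n|x_n|_\alpha>0$ and $I_n=\supp x_n$ satisfies $\min I_n\ge\varphi(n)$. Choose $f_n$ supported in $I_n$ with $\ip{x_n}{f_n}=|x_n|_\alpha$ and $|\ip{x}{f_n}|\le|I_nx|_\alpha$ for all $x$. Then $(f_n)$ is $(B^\rho)'$-dominated by Lemma~\ref{L:lower}(ii) and~\eqref{eq:dual}.

In either case, Lemma~\ref{L:upper} completes the proof.
\end{proof}

For functionals, we choose the corresponding vectors so as to make $\rho$ as small as possible.

\begin{proposition}\label{P:dual}
Every seminormalized block sequence $(f_n)$ in $(B^\xi)'$ has a subsequence which is the second half of a $B^\rho$-system in $B^\xi$ for some $\rho\in R(\xi)$.
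\end{proposition}

\begin{proof}
Assume that $\|f_n\|\le1$, and put $I_n=\supp f_n$. Let $\rho\in R(\xi)$ be least such that, along some subsequence, there is a $B^\rho$-dominated sequence $(x_n)$ with $\supp x_n\subseteq I_n$ and $\inf|\ip{x_n}{f_n}|>0$. Such ordinals exist: $\xi$ is one, by Lemma~\ref{L:upper} with $\alpha=0$. Pass to the subsequence in question. It remains to find a $(B^\rho)'$-dominated subsequence of $(f_n)$. By Lemma~\ref{L:lower}(i), we may suppose that $\rho\ge1$.

Let $A=\{\alpha:\alpha+\rho=\xi\}$. We claim that for each $\varepsilon>0$, there are $\alpha\in A$ and $C>0$ such that
\begin{equation}\label{eq:claim}
|\ip{y}{f_n}|\le\varepsilon\|y\|+C|y|_\alpha\qquad(n\in\N,\ \supp y\subseteq I_n).
\end{equation}
Let $\kappa$ be the least ordinal greater than every element of $A$. Then $1\le\kappa\le\xi$, so $\xi=\kappa+\sigma$ for some $\sigma\in R(\xi)$. We have $\sigma<\rho$, for otherwise $\xi\le\kappa+\rho\le\kappa+\sigma=\xi$, and $\kappa$ would belong to $A$. List the ordinals below $\kappa$ as $\beta_1,\beta_2,\dots$, allowing repetitions.

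Suppose that the claim fails for some $\varepsilon$, and put $n_0=0$. At step $j$, choose $\alpha\in A$ with $\alpha\ge\beta_1,\dots,\beta_j$. Choose $C$ with $C\ge j\,d(\beta_i,\alpha)$ for $i\le j$, and $C\ge|I_n|$ for $n\le n_{j-1}$. There are $n_j$ and a unit vector $u_j$ supported in $I_{n_j}$ such that
\[ 1\ge|\ip{u_j}{f_{n_j}}|>\varepsilon+C|u_j|_\alpha. \]
Since $1=\|u_j\|\le|I_{n_j}|\,|u_j|_\alpha$, we have $n_j>n_{j-1}$. Also $|u_j|_{\beta_i}\le1/j$ for $i\le j$ by~\eqref{eq:basic}. Lemma~\ref{L:upper} now gives a $B^\sigma$-dominated subsequence of $(u_j)$. This contradicts the minimality of $\rho$, and proves the claim.

For $j\in\N$, let $\alpha(j)\in A$ and $C_j$ satisfy~\eqref{eq:claim} with $\varepsilon=2^{-j}$. Choose $k_j\in\N$ with $C_jk_j^{-1/p}\le2^{-j}$, and let $\varphi_j$ be given by Lemma~\ref{L:comb}(i) for $\alpha(j)$, $\rho$ and $k_j$. As~\eqref{eq:claim} is uniform in $n$, we may pass to a subsequence such that $\min I_n\ge\varphi_j(n)$ whenever $j\le n$.

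Fix $x\in c_{00}$ and $n\in\N$, and put $z_0=I_nx$ and $\nu_j=|I_nx|_{\alpha(j),k_j}$. Obtain $z_j$ from $z_{j-1}$ by performing the following operation $k_j$ times: find a set in $\Sch_{\alpha(j)}$ on which the current vector attains its norm $|\cdot|_{\alpha(j)}$, and replace the coordinates in that set by zero. The removed pieces are disjointly supported, and each has $\ell_p$-norm at least $|z_j|_{\alpha(j)}$. Hence $y_j=z_{j-1}-z_j$ satisfies
\[ \|y_j\|\le\|y_j\|_p\le\nu_j,\qquad C_j|z_j|_{\alpha(j)}\le C_jk_j^{-1/p}\|y_j\|_p\le2^{-j}\nu_j. \]
We have $|\ip{y_1}{f_n}|\le\nu_1$. Since $y_{j+1}$ is a restriction of $z_j$, \eqref{eq:claim} gives
\[ |\ip{y_{j+1}}{f_n}|\le2^{-j}(\nu_{j+1}+\nu_j),\qquad|\ip{z_n}{f_n}|\le2^{-n}(\|x\|+\nu_n). \]
Adding these estimates for $I_nx=y_1+\dots+y_n+z_n$, we obtain
\[ |\ip{x}{f_n}|\le2^{-n}\|x\|+3\sum_{j=1}^n2^{-j}|I_nx|_{\alpha(j),k_j}. \]
Therefore, by Lemma~\ref{L:lower}(ii),
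\[ \Bigl\|\sum_n\ip{x}{f_n}e_n\Bigr\|_{B^\rho}\le\|x\|+3\sum_{j=1}^\infty2^{-j}\Bigl\|\sum_{n\ge j}|I_nx|_{\alpha(j),k_j}e_n\Bigr\|_{B^\rho}\le4\|x\|. \]
By~\eqref{eq:dual}, $(f_n)$ is $(B^\rho)'$-dominated.
\end{proof}

We return to the direct sum $X$, and show that systems give rise to complemented subspaces.

\begin{lemma}\label{L:proj}
For $0\le j\le k$, let $(x^j_n,f^j_n)_n$ be an $E_j$-system in $X$. There is an infinite set $M\subseteq\N$ such that, for $Z=E_0[M]\oplus\dots\oplus E_k[M]$, there are operators $V\colon Z\to X$ and $U\colon X\to Z$ satisfying:
\begin{enumerate}
\item $UV=I_Z$;
\item $V$ maps the basis of $E_j[M]$, in order, onto a subsequence of $(x^j_n)_n$;
\item $U^*(Z')$ is contained in the closed span of the functionals $f^j_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale the functionals so that $\ip{x^j_n}{f^j_n}=1$. All the sequences are bounded and coordinatewise null. By selecting terms from the systems in turn and relabelling each system, we may therefore arrange that
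\begin{equation}\label{eq:offdiag}
\sum_{(i,l)\ne(j,n)}|\ip{x^j_n}{f^i_l}|<1,
\end{equation}
and that $\sum_n|\ip{x}{f^j_n}|<\infty$ for every $j$ and every finitely supported $x$. By Lemma~\ref{L:relabel}, there is an infinite set $M$ such that, for each $j$, the sequences $(x^j_n)_{n\in M}$ and $(f^j_n)_{n\in M}$ are dominated by $(e_n)_{n\in M}$ in $E_j$ and $E_j'$, respectively.

Write $(e^j_n)$ for the basis of $Z$. By~\eqref{eq:dual}, the formulas
\[ Ve^j_n=x^j_n,\qquad Wx=\sum_{j=0}^k\sum_{n\in M}\ip{x}{f^j_n}e^j_n \]
extend from finitely supported vectors to operators $V\colon Z\to X$ and $W\colon X\to Z$. By~\eqref{eq:offdiag}, the absolute values of the matrix entries of $K=WV-I_Z$ have sum less than $1$. Hence $\|K\|<1$ and $K^*(Z')\subseteq Z'$. Put $U=(I_Z+K)^{-1}W$. Then (i) and (ii) hold. The Neumann series shows that $(I+K^*)^{-1}$ preserves $Z'$, and $W^*$ maps the coordinate functionals of $Z$ to the functionals $f^j_n$. This gives (iii).
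\end{proof}

\begin{proposition}\label{P:class}
Let $N\subseteq\N$ be infinite, and let $(y_n)_{n\in N}$ be a seminormalized, coordinatewise null sequence in $X$. There are $E\in\Delta(X)$ and an infinite set $M\subseteq N$ such that $(y_n)_{n\in M}$ is the first half of an $E$-system and is equivalent to $(e_n)_{n\in M}$ in $E$.
\end{proposition}

\begin{proof}
We shrink $N$ finitely many times. By a gliding hump argument, we may suppose that the component of $(y_n)$ in each $X_i$ is either absolutely summable or an absolutely summable perturbation of a seminormalized block sequence. The second alternative holds for at least one $i$. For each such $i$, Propositions~\ref{P:primal} and~\ref{P:dual} allow us to suppose that the block sequence is the first half of an $E_i$-system in $X_i$, where $E_i\in\Delta(X_i)$.

Let $E=E_{i_0}$ be the least of these spaces with respect to $\prec$. By Lemmas~\ref{L:incl} and~\ref{L:relabel}, we may suppose that every component, and hence $(y_n)_{n\in N}$ itself, is dominated by $(e_n)_{n\in N}$ in $E$. After deleting finitely many terms, $(y_n)$ and the second half of the $E_{i_0}$-system form an $E$-system in $X$. Lemma~\ref{L:proj} with $k=0$, followed by Lemma~\ref{L:relabel}, provides $M$.
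\end{proof}

\begin{lemma}\label{L:exist}
Let $D\in\FF$ and $E\in\Delta(D)$, and let $M\subseteq\N$ be infinite. There is an $E$-system in $D$ both of whose halves are supported in $M$.
\end{lemma}

\begin{proof}
By interchanging halves, it suffices to treat $D=B^\xi_{p,q}$ and $E=B^\rho_{p,q}$, where $\xi=\alpha+\rho$. We need a block sequence $(x_n)$, supported in $M$, such that
\[ \supp x_n\in\Sch_\alpha,\qquad\|x_n\|_p=1,\qquad|x_n|_\beta\to0\quad(\beta<\alpha). \]
Indeed, such a sequence has $|x_n|_\alpha=1$ and is seminormalized in $D$ by~\eqref{eq:basic}, so Proposition~\ref{P:primal} gives the result.

The sequence comes from the standard repeated averaging construction, by induction on $\alpha$. For $\alpha=0$, take unit vectors. Given a sequence for $\alpha$, Lemma~\ref{L:upper} applied in $B^\alpha_{p,\infty}$ allows us to suppose that its finite sums are uniformly bounded in $|\cdot|_\alpha$. Then the vectors $2^{-j/p}\sum_{2^j\le n<2^{j+1}}x_n$ work for $\alpha+1$, by~\eqref{eq:basic}. For a limit $\alpha$, list the smaller ordinals as $(\beta_i)$. Take $x_n$ from the sequence for $\gamma=(\max_{i\le n}\beta_i)+1$, so far out that its support lies beyond $\supp x_{n-1}$ and $d(\gamma,\alpha)$, and that $|x_n|_{\beta_i}<1/n$ for $i\le n$.
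\end{proof}

For $D\in\FF$, let $\ell_{s(D)}$ be the member of order $0$ of $\Delta(D)$. Thus $s(B^\xi_{p,q})=q$ and $s((B^\xi_{p,q})')=q'$.

\begin{lemma}\label{L:ss}
Let $D,E\in\FF$.
\begin{enumerate}
\item Every closed, infinite-dimensional subspace of $D$ contains a copy of $\ell_{s(D)}$.
\item If $D\prec E$, then the formal inclusion $D\to E$ is strictly singular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subspace contains a normalized, coordinatewise null sequence. By Proposition~\ref{P:class}, it contains a copy of $H[M]$ for some $H\in\Delta(D)$ and infinite $M$. Since $\ell_{s(D)}\in\Delta(H)$, Lemmas~\ref{L:exist} and~\ref{L:proj} show that $H[M]$ contains a copy of $\ell_{s(D)}$.

(ii) If $s(D)\ne s(E)$, this follows from (i), since distinct spaces $\ell_r$ are totally incomparable. If $s(D)=s(E)$, it suffices to find $H$ with $D\prec H\prec E$ and $s(H)\ne s(D)$, and to factor the inclusion through $H$. When $\pi(D)<\pi(E)$, take $H=\ell_r$ with $\pi(D)<r<\pi(E)$ and $r\ne s(D)$. When $\pi(D)=\pi(E)$, one of the pairs $(D,E)$ and $(E',D')$ has the form $(B^\xi_{p,q},B^\zeta_{p,q})$ with $1\le\zeta<\xi$. Take $H=B^\zeta_{p,r}$ or $H=(B^\zeta_{p,r})'$, respectively, where $p<r<q$.
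\end{proof}

James's theorem states that an unconditional basis of a space not containing $\ell_1$ is shrinking~\cite[Theorem~1.c.9]{LT}. By part (i), we therefore have $D'=D^*$ whenever $s(D)\ne1$. In particular, $(B^\xi_{p,q})'=(B^\xi_{p,q})^*$, and
\begin{equation}\label{eq:shrink}
X'=X^*\quad\text{if}\quad\ell_1\notin\Delta(X).
\end{equation}

\section{The proof of Theorems~\ref{T:sum} and~\ref{T:main}}

\noindent
We first express $\Sigma(Y)$ in terms of systems, for subspaces and then for quotients.

\begin{lemma}\label{L:sub}
For a closed subspace $Y$ of $X$ and $E\in\FF$, the following are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $E\in\Sigma(Y)$;
\item $E[M]$ embeds in $Y$ for some infinite $M$;
\item there is an $E$-system in $X$ whose first half lies in $Y$.
\end{enumerate}
Moreover, $\Sigma(Y)\subseteq\Sigma(X)=\Delta(X)$, and $\Sigma(Y)\ne\emptyset$ if $Y$ is infinite-dimensional.
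\end{lemma}

\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by Lemma~\ref{L:proj}.

Assume (b), and take $(y_n)$ in $Y$ equivalent to a subsequence of the basis of $E$. We may suppose that $(y_n)$ is coordinatewise null. For $E=\ell_1$, pass to a coordinatewise convergent subsequence and take the differences $y_{2n}-y_{2n-1}$. For $E\ne\ell_1$, Lemma~\ref{L:ss}(ii) shows that no subsequence of the basis of $E$ is equivalent to the basis of $\ell_1$. Being unconditional, the basis of $E$ is then weakly null, and so is $(y_n)$.

Proposition~\ref{P:class} and Lemma~\ref{L:relabel} give $D\in\Delta(X)$ and an infinite set $M$ such that $(y_n)_{n\in M}$ is the first half of a $D$-system and is equivalent to $(e_n)_{n\in M}$ in both $D$ and $E$. By Lemma~\ref{L:ss}(ii), $D=E$. This proves (c), and also that $\Sigma(Y)\subseteq\Delta(X)$.

Lemma~\ref{L:exist} gives $\Delta(X)\subseteq\Sigma(X)$. The last assertion follows from Proposition~\ref{P:class}.
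\end{proof}

\begin{lemma}\label{L:quot}
Suppose that $\ell_1\notin\Delta(X)$, and let $Y=X/X_0$ for a closed subspace $X_0$. Using~\eqref{eq:shrink}, identify $Y^*$ with the subspace $X_0^\perp$ of $X'$.
\begin{enumerate}
\item For $E\in\FF$, we have $E\in\Sigma(Y)$ if and only if $E'\in\Sigma(Y^*)$, if and only if some $E$-system in $X$ has its second half in $X_0^\perp$.
\item If $T\in\mathscr{S}(Y)$, then $T^*\in\mathscr{S}(Y^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q\colon X\to Y$ be the quotient map.

(i) The last two conditions are equivalent by Lemma~\ref{L:sub}, applied in $X'$. If $Y$ contains a complemented copy of $E[M]$, then $E'[M]$ embeds in $Y^*$, so $E'\in\Sigma(Y^*)$ by the same lemma. Conversely, apply Lemma~\ref{L:proj} to an $E$-system with second half in $X_0^\perp$. Since $U^*(Z')\subseteq X_0^\perp$, the operator $U$ vanishes on $X_0$. Hence $U=\widetilde UQ$ for an operator $\widetilde U\colon Y\to Z$. As $\widetilde UQV=I_Z$, we have $E\in\Sigma(Y)$.

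(ii) Suppose that $T^*$ is bounded below on a closed, infinite-dimensional subspace $H$ of $X_0^\perp$. Take a normalized, coordinatewise null sequence $(g_n)$ in $H$. It is weak$^*$ null, so $(T^*g_n)$ is weak$^*$ null and seminormalized. By Proposition~\ref{P:class}, applied in $X'$, a subsequence of $(T^*g_n)$ is the second half of a system in $X$. Lemma~\ref{L:proj} gives $Z$, $U$ and $V$ with $UV=I_Z$ and $U^*(Z')\subseteq T^*(H)$.

There is therefore a constant $C$ such that each $b\in Z'$ satisfies $U^*b=T^*g$ for some $g\in H$ with $\|g\|\le C\|b\|$. For $z\in Z$, we obtain
\[ |\ip{z}{b}|=|\ip{Vz}{U^*b}|=|\ip{TQVz}{g}|\le C\|TQVz\|\,\|b\|. \]
Since $Z'$ norms $Z$, the operator $TQV$ is bounded below. Hence $T$ is not strictly singular.
\end{proof}

The next result describes the non-compact compositions exactly, even when the operators act between different subspaces.

\begin{proposition}\label{P:chain}
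Let $k\in\N$, and let $Y_0,\dots,Y_k$ be closed subspaces of $X$. There are strictly singular operators $T_j\colon Y_{j-1}\to Y_j$ $(1\le j\le k)$ with non-compact composition if and only if there are $E_j\in\Sigma(Y_j)$ with $E_0\prec E_1\prec\dots\prec E_k$.
\end{proposition}

\begin{proof}
Suppose that $T_k\cdots T_1$ is not compact. Take a bounded sequence $(u_n)$ in $Y_0$ whose images under this operator are uniformly separated. After passing to a subsequence, $(T_j\cdots T_1u_n)_n$ converges coordinatewise for each $0\le j\le k$. Then all the sequences
\[ y^j_n=T_j\cdots T_1(u_{2n}-u_{2n-1})\qquad(0\le j\le k) \]
are seminormalized and coordinatewise null. Applying Proposition~\ref{P:class} to them in turn, we find an infinite set $M$ and spaces $E_j\in\Sigma(Y_j)$ such that $(y^j_n)_{n\in M}$ is equivalent to $(e_n)_{n\in M}$ in $E_j$ for each $j$. If $E_j\preceq E_{j-1}$ for some $j$, then $(y^{j-1}_n)_{n\in M}$ is dominated by $(T_jy^{j-1}_n)_{n\in M}$ by Lemma~\ref{L:incl}. This contradicts the strict singularity of $T_j$. Hence $E_0\prec\dots\prec E_k$.

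Conversely, apply Lemma~\ref{L:proj} to $E_j$-systems with first halves in $Y_j$. Let $T_j$ be the composition of $U|_{Y_{j-1}}$, the projection of $Z$ onto $E_{j-1}[M]$, the formal inclusion into $E_j[M]$, and $V$. It takes values in $Y_j$ and is strictly singular by Lemma~\ref{L:ss}(ii). The operator $T_k\cdots T_1$ maps $Ve^0_n$ to $Ve^k_n$ for every $n\in M$, so it is not compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The assertions about $\Sigma(Y)$ follow from Lemmas~\ref{L:sub} and~\ref{L:quot}(i).

(i) If $Y$ is a subspace, a non-compact composition of $k+1$ strictly singular operators would yield $k+2$ distinct members of $\Sigma(Y)$ by Proposition~\ref{P:chain}, which is impossible. If $Y$ is a quotient, then $Y^*$ is a subspace of $X'$ with $|\Sigma(Y^*)|=k+1$, and each $T_j^*$ is strictly singular, by Lemma~\ref{L:quot}. Hence $T_1^*\cdots T_{k+1}^*$ is compact, and Schauder's theorem shows that $T_{k+1}\cdots T_1$ is compact.

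(ii) List $\Sigma(Y)$ as $E_0\prec\dots\prec E_k$. Choose $E_j$-systems with first halves in $Y$ in the subspace case, and with second halves in $X_0^\perp$ when $Y=X/X_0$. In either case, the operators in Lemma~\ref{L:proj} induce operators $\widetilde V\colon Z\to Y$ and $\widetilde U\colon Y\to Z$ with $\widetilde U\widetilde V=I_Z$. By Lemma~\ref{L:ss}(ii), the shift
\[ S(z_0,\dots,z_k)=(0,z_0,\dots,z_{k-1}) \]
is strictly singular on $Z$. Its $k$th power maps $e^0_n$ to $e^k_n$, so it is not compact. Thus $T=\widetilde VS\widetilde U$ is strictly singular, and $T^k$ is not compact because $\widetilde UT^k\widetilde V=S^k$.
\end{proof}

Theorem~\ref{T:sum} follows on taking $Y=X$.

\section{The proof of Theorem~\ref{T:sharp}}

\noindent
The first part is a standard argument, included to complete the dichotomy.

\begin{proof}[Proof of Theorem~\ref{T:sharp}(i)]
We may suppose that $X=\ell_r$. Let $Q\colon X\to X/X_0$ be a quotient map, and let $T$ be a non-compact operator on a closed subspace $Y$ of $X/X_0$. By lifting a suitable bounded sequence and taking differences, we find a bounded, weakly null sequence $(x_n)$ in $X$ such that $y_n=Qx_n\in Y$ and $\|Ty_n\|\ge\delta>0$. Choose norm-one functionals $g_n\in X_0^\perp$ norming $Ty_n$. We may suppose that they converge weak$^*$ to some $g$; put $f_n=g_n-g$.

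After passing to a subsequence, $(x_n)$ and $(f_n)$ are dominated by the bases of $\ell_r$ and $\ell_{r'}$, respectively, while $|\ip{Ty_n}{f_n}|\ge\delta/2$ and $\sum_{m\ne n}|\ip{Ty_n}{f_m}|\le\delta/4$. For some $C$ and all finite sums $y=\sum a_ny_n$, we then have
\[ \|y\|\le C\|(a_n)\|_r,\qquad\frac\delta4\|(a_n)\|_r\le\|(\ip{Ty}{f_m})_m\|_r\le C\|Ty\|. \]
Hence $T$ is not strictly singular.
\end{proof}

For the second part, we use a discrete form of real interpolation to produce infinitely many intermediate exponents inside a single quotient. The prototype for this phenomenon is due to Rosenthal~\cite{R}: for $1<p<r<2$, the space $\ell_r$ embeds in a quotient of $\ell_p\oplus\ell_2$.

\begin{proof}[Proof of Theorem~\ref{T:sharp}(ii)]
Suppose first that $|\Delta(X)|\ge2$. Then $\Delta(X)$ contains spaces $E_0$ and $E_1$ with
\[ a:=1/\pi(E_0)>b:=1/\pi(E_1). \]
This is clear if all its members have order $0$. Otherwise, use a member $E$ of positive order together with $\ell_{s(E)}$. By Lemmas~\ref{L:exist} and~\ref{L:proj}, $E_0[M]\oplus E_1[M]$ is isomorphic to a quotient of $X$ for some infinite $M$.

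Label the elements of $M$ bijectively by the triples $(i,j,n)$ with $i,n\ge1$ and $j\ge0$. Let $Z$ be the range of the map
\[ \Phi(u,v)(i,j,n)=u(i,j,n)+2^{-j}v(i,j,n)\qquad(u\in E_0[M],\ v\in E_1[M]), \]
with the quotient norm. Then $Z$ is isomorphic to a quotient of $X$, and multiplication by any scalar family bounded by $1$ is contractive on $Z$.

For positive quantities $f(A)$ and $g(A)$ depending on a finite non-empty set $A$, write $f\approx g$ if, for each $\varepsilon>0$, there is $C$ such that
\[ C^{-1}|A|^{-\varepsilon}g(A)\le f(A)\le C|A|^\varepsilon g(A)\qquad\text{for all }A. \]
Lemma~\ref{L:incl} and the trivial bounds $1\le\|1_A\|\le|A|$ give $\|1_A\|_{E_0}\approx|A|^a$ and $\|1_A\|_{E_1}\approx|A|^b$. For $A\subset\N$, let $w_{i,j,A}$ be the indicator of $\{i\}\times\{j\}\times A$. Then, uniformly in $i$ and $j$,
\begin{equation}\label{eq:K}
\|w_{i,j,A}\|_Z\approx\min\{|A|^a,2^j|A|^b\}.
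\end{equation}
For the upper estimate, take $u=0$ or $v=0$. For the lower one, suppose that $\Phi(u,v)=w_{i,j,A}$. Then either $|u|\ge1/2$ at $|A|/2$ or more coordinates, or $|v|\ge2^{j-1}$ at $|A|/2$ or more coordinates.

Fix $0<\theta_1<\theta_2<\dots<1$, and put
\[ c_i=a-\theta_i(a-b),\qquad y_{i,n}=\sum_{j=0}^\infty2^{-j\theta_i}e_{(i,j,n)}\in Z. \]
The series converge absolutely, and $1>c_1>c_2>\dots>0$. The vectors $y_{i,n}$ are disjointly supported, so they form a $1$-unconditional basis for their closed span $Y$.

The norm of $\sum_{n\in A}y_{i,n}$ lies between the supremum and the sum over $j$ of the numbers $2^{-j\theta_i}\|w_{i,j,A}\|_Z$. The numbers $2^{-j\theta_i}\min\{|A|^a,2^j|A|^b\}$ increase geometrically while $2^j\le|A|^{a-b}$, and decrease geometrically afterwards. Hence their supremum and their sum are both comparable to $|A|^{c_i}$, with constants depending only on $\theta_i$. By~\eqref{eq:K}, for each fixed $i$,
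\begin{equation}\label{eq:fund}
\Bigl\|\sum_{n\in A}y_{i,n}\Bigr\|\approx|A|^{c_i}.
\end{equation}

Fix $i$, and choose $t<r$ and $\varepsilon>0$ with $c_i-\varepsilon>1/t>1/r>c_{i+1}+\varepsilon$. For $\lambda\in c_{00}$, let $\lambda^*$ be the decreasing rearrangement of $|\lambda|$. Unconditionality and~\eqref{eq:fund} give
\[ \lambda^*_m\le Cm^{-(c_i-\varepsilon)}\Bigl\|\sum_n\lambda_ny_{i,n}\Bigr\|\qquad(m\in\N), \]
so $(y_{i,n})_n$ dominates the basis of $\ell_t$. On the other hand, $\lambda^*_m\le m^{-1/r}\|\lambda\|_r$. Grouping the coordinates of $\lambda^*$ dyadically, we obtain
\[ \Bigl\|\sum_n\lambda_ny_{i+1,n}\Bigr\|\le C\|\lambda\|_r\sum_{l=0}^\infty2^{l(c_{i+1}+\varepsilon-1/r)}, \]
so $(y_{i+1,n})_n$ is dominated by the basis of $\ell_r$.

Consequently, there is an operator $T_i$ on $Y$ that maps $y_{i,n}$ to $y_{i+1,n}$ for every $n$, annihilates $y_{h,n}$ for $h\ne i$, and factors through the formal inclusion $\ell_t\to\ell_r$. It is strictly singular, and hence so is
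\[ T=\sum_{i=1}^\infty\frac{T_i}{2^i\|T_i\|}. \]
For each $k$, there is $\gamma_k>0$ with $T^ky_{1,n}=\gamma_ky_{k+1,n}$ for all $n$. By~\eqref{eq:fund}, $(y_{1,n})_n$ and $(y_{k+1,n})_n$ are seminormalized basic sequences, so $T^k$ is not compact.

Finally, suppose that $\ell_1\in\Delta(X)$; this includes the remaining case $\Delta(X)=\{\ell_1\}$. Then $X$ contains a complemented copy of $\ell_1$, so every separable Banach space is isomorphic to a quotient of $X$. This applies in particular to the space $Y$ constructed above from $\ell_2\oplus\ell_3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} D.~Alspach and S.A.~Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. \textbf{321} (1992).
\bibitem{ADST} G.~Androulakis, P.~Dodos, G.~Sirotkin and V.G.~Troitsky, \emph{Classes of strictly singular operators and their products}, Israel J. Math. \textbf{169} (2009), 221--250.
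\bibitem{C1} R.M.~Causey, \emph{Estimation of the Szlenk index of reflexive Banach spaces using generalized Baernstein spaces}, Fund. Math. \textbf{228} (2015); arXiv:1308.5416.
\bibitem{C2} R.M.~Causey, \emph{The $\xi,\zeta$-Dunford Pettis property}, Extracta Math. \textbf{34} (2019), 135--200.
\bibitem{CPB} R.M.~Causey and A.~Pelczar-Barwacz, \emph{Equivalence of block sequences in Schreier spaces and their duals}, J. Funct. Anal. \textbf{288} (2025).
\bibitem{CS} H.V.~Chu and Th.~Schlumprecht, \emph{Higher order Tsirelson spaces and their modified versions are isomorphic}, Banach J. Math. Anal. \textbf{18} (2024); arXiv:2401.16491.
\bibitem{K} T.~Kato, \emph{Perturbation theory for nullity, deficiency and other quantities of linear operators}, J. Analyse Math. \textbf{6} (1958), 261--322.
\bibitem{LS} N.J.~Laustsen and J.~Smith, \emph{Strictly singular operators on the Baernstein and Schreier spaces}, preprint (2025).
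\bibitem{LW} N.J.~Laustsen and H.~Wirzenius, \emph{Compactness of compositions of strictly singular operators on direct sums of Baernstein, Schreier and $\ell_p$-spaces}, Proc. Amer. Math. Soc., to appear; arXiv:2509.02405.
\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.
\bibitem{M} V.D.~Milman, \emph{Operators of class $C_0$ and $C_0^*$}, Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en. \textbf{10} (1970), 15--26.
\bibitem{R} H.P.~Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.
\end{thebibliography}

\end{document}
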